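\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\RO}{RO}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Gl}{\mathcal{E}}
\newcommand{\ka}{\kappa}
\newcommand{\lm}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\tree}{\ka^{<\om}}

\begin{document}
\title{On universal minimal flows of uncountable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the phase spaces of the universal minimal flow and the
Furstenberg boundary for a large class of uncountable discrete groups,
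including free groups, free products, and non-solvable connected Lie
groups. For such a group of cardinality $\ka$, both spaces are the
Gleason cover of $\ka^{2^\ka}$. We deduce this from a characterization
that applies to all infinite groups and contains the theorem of
Glasner, Tsankov, Weiss, and Zucker on countable groups.
\end{abstract}
\maketitle

\section{Universal minimal flows and their phase spaces}

\begin{definition}
Let $G$ be a group, regarded as discrete.
\begin{itemize}
\item A \emph{$G$-flow} is a nonempty compact Hausdorff space on which
$G$ acts by homeomorphisms. It is \emph{minimal} if all orbits are dense.
\item A minimal flow is a \emph{boundary} if the weak$^*$ orbit closure
of every Radon probability measure contains a point mass.
\item The \emph{universal minimal flow} $M(G)$ is the minimal flow that
maps equivariantly onto all minimal flows. The \emph{Furstenberg
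boundary} $\partial G$ is the boundary that maps equivariantly onto all
boundaries.
\end{itemize}
\end{definition}

Both $M(G)$ and $\partial G$ are extremally disconnected
\cite{ellis,kk}. Thus, to identify either space is to identify a
complete boolean algebra.

\begin{definition}\
\begin{itemize}
\item $\RO(X)$ is the algebra of regular open subsets of a space $X$.
Its Stone space $\Gl(X)$ is the \emph{Gleason cover} of $X$.
\item $\pi(B)$ is the least size of a dense subset of a boolean algebra $B$.
\item When $\ka^\lm$ denotes a space, it is the product of $\lm$
discrete spaces of size $\ka$.
\end{itemize}
\end{definition}

For countable groups the identification of $M(G)$ is complete.

\begin{theorem}\label{old}
Let $G$ be a countably infinite group.
\begin{enumerate}
\item (Balcar, B\l aszczyk \cite{bb}) If $X$ is an infinite minimal
$G$-flow, then $\RO(X)\cong\RO(2^\lm)$ for some infinite $\lm$.
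\item (Glasner, Tsankov, Weiss, Zucker \cite{gtwz}) $M(G)$ is
homeomorphic to $\Gl(2^{\mathfrak c})$, where $\mathfrak c=2^{\aleph_0}$.
\end{enumerate}
\end{theorem}

Part (2) was known earlier for $\mathbb Z$ \cite{bb} and for abelian
groups \cite{turek}. Balcar and Franek \cite{bf} studied the analogous
problem for semigroups. Bandlow \cite{bandlow} used elementary submodels
to extend part (1) to $\om$-narrow topological groups, but a discrete
group is $\om$-narrow only if it is countable. See also \cite{bart}.

These works leave open the problem of identifying $M(G)$ for uncountable
$G$. We know of no earlier answer for any uncountable non-amenable group.
The answer need not be the Gleason cover of a Cantor cube, because $M(G)$
can contain uncountably many disjoint open sets. We shall see that
Theorem~\ref{old} has an exact analog whenever $G$ becomes countable on
forcing with one of its own minimal flows.

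\begin{definition}
A boolean algebra \emph{collapses $\ka$} if forcing with it makes $\ka$
countable. A flow $X$ \emph{collapses $\ka$} if $X$ is infinite and
$\RO(X)$ collapses $\ka$.
\end{definition}

\begin{theorem}\label{char}
Let $G$ be a group of infinite cardinality $\ka$.
\begin{enumerate}
\item $M(G)$ is homeomorphic to $\Gl(\ka^{2^\ka})$ if and only if some
minimal $G$-flow collapses $\ka$.
\item $\partial G$ is homeomorphic to $\Gl(\ka^{2^\ka})$ if and only if
some $G$-boundary collapses $\ka$.
\end{enumerate}
\end{theorem}

Every infinite flow collapses $\om$, an infinite group acts freely on its
universal minimal flow \cite{ellis}, and
$\Gl(\om^{\mathfrak c})\cong\Gl(2^{\mathfrak c})$. So, for countable $G$,
part (1) is Theorem~\ref{old}(2), with a different proof. Part (2) says
that $\partial G\cong\Gl(2^{\mathfrak c})$ for every countable
non-amenable $G$. Our main theorem supplies collapsing boundaries in every
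uncountable cardinality. By a \emph{linear} group we mean a subgroup of
$\mathrm{GL}_n(F)$ for some $n<\om$ and some field $F$.

\begin{theorem}\label{main}
Let $G$ be a group of uncountable cardinality $\ka$. Suppose that some
subnormal subgroup of $G$ has a quotient of cardinality $\ka$ that is
linear and has no nontrivial solvable normal subgroup. Then $M(G)$ and
$\partial G$ are both homeomorphic to $\Gl(\ka^{2^\ka})$.
\end{theorem}

\begin{corollary}\label{examples}
The conclusion of Theorem~\ref{main} holds for uncountable free groups,
uncountable free products of two nontrivial groups, uncountable
acylindrically hyperbolic groups, and non-solvable connected Lie groups.
\end{corollary}

For instance, the discrete groups $\mathrm{SO}(3)$ and
$\mathrm{SL}_n(\mathbb R)$, $n\geq2$, have the same phase space as the
free group of rank $\mathfrak c$. For linear groups our hypothesis is
sharp, and we obtain all Furstenberg boundaries.

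\begin{corollary}\label{linear}
Let $G$ be a linear group with largest solvable normal subgroup $R$.
Set $\ka=|G|$ and $\lm=|G/R|$.
\begin{enumerate}
\item If $G$ is not amenable, then $\partial G\cong\Gl(\lm^{2^\lm})$.
\item If $\ka$ is uncountable, then $M(G)\cong\Gl(\ka^{2^\ka})$ if and
only if $\lm=\ka$.
\end{enumerate}
\end{corollary}

All of these results are theorems of ZFC. They do not identify $M(G)$ for
every group. In particular, an uncountable amenable group has no minimal
flow that collapses its cardinality (Lemma~\ref{cell}), and we do not
determine $M(G)$ for such groups.

For background we refer to \cite{glasner} for flows, \cite{jech} for
forcing, and \cite{borel} for algebraic groups.

\section{Chains of invariant subalgebras}

The argument of this section follows the pattern of \cite{bb,bandlow} and
of Koppelberg's characterization of Cohen algebras \cite{kopp}, with
$\tree$ in place of Cohen forcing.

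\begin{definition}\
\begin{itemize}
\item A \emph{minimal $G$-algebra} is a boolean algebra $B$ on which $G$
acts so that, for each $b>0$, finitely many translates of $b$ have join $1$.
\item A subalgebra $A\leq B$ is \emph{regular} if each maximal antichain
of $A$ is maximal in $B$.
\item If $B$ is complete and $A\leq B$ is regular, then $\bar A$ is the
complete subalgebra consisting of the joins of subsets of $A$, and
$\pr(b)$ is the least element of $\bar A$ above $b$.
\end{itemize}
\end{definition}

Note that $\pr(a\wedge b)=a\wedge\pr(b)$ for $a\in\bar A$. Also, $\pr$ maps
dense subsets of $B$ to dense subsets of $\bar A$, so
$\pi(\bar A)\leq\pi(B)$. If $X$ is a minimal flow, then $\RO(X)$ is a
minimal $G$-algebra.

A complete algebra collapses $\ka$ if and only if it contains a
\emph{collapsing array} $(w_{n,\xi})_{n<\om,\,\xi<\ka}$. This means that
for each $n$ the $w_{n,\xi}$ are pairwise disjoint with join $1$, and for
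each $\xi$ we have $\bigvee_n w_{n,\xi}=1$. Any subalgebra containing such
an array also collapses $\ka$.

We use the following theorem of McAloon; see \cite[Lemma 26.7]{jech}. For
countable $\ka$ it is the uniqueness of Cohen forcing.

\begin{theorem}\label{mcaloon}
Let $\ka$ be an infinite ordinal. If an atomless boolean algebra $B$
collapses $\ka$ and $\pi(B)\leq|\ka|$, then $B$ and the tree $\tree$ have
isomorphic completions.
\end{theorem}

The next two lemmas are well known.

\begin{lemma}\label{regular}
Every invariant subalgebra $A$ of a minimal $G$-algebra $B$ is regular.
\end{lemma}
\begin{proof}
Suppose that $b>0$ is disjoint from every member of a maximal antichain
$W$ of $A$. Choose $g_1,\dots,g_m$ with $\bigvee_j g_jb=1$. Each $g_jW$ is
a maximal antichain of $A$, so some nonzero $a\in A$ lies below a member
of each. Then $a$ is disjoint from every $g_jb$, which is absurd.
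\end{proof}

\begin{lemma}\label{factor}
If $f\colon X'\to X$ is an equivariant continuous map of minimal flows,
then $\RO(X)$ embeds in $\RO(X')$ as a complete subalgebra. In particular,
$\pi(\RO(X))\leq\pi(\RO(X'))$, and $X'$ collapses $\ka$ if $X$ does.
\end{lemma}
\begin{proof}
If $C\subseteq X'$ is closed with nonempty interior, then finitely many
translates of $f[C]$ cover $X$, so $f[C]$ has nonempty interior. Hence
preimages of dense open sets are dense, and
$U\mapsto\operatorname{int}\overline{f^{-1}[U]}$ is a complete embedding.
\end{proof}

\begin{definition}
Given $A\leq B$ and $c,e\in B$, say that $e$ \emph{splits $c$ over $A$} if
every $a\in A$ that meets $c$ meets both $c\wedge e$ and $c-e$.
\end{definition}

\begin{lemma}\label{split}
Let $B$ be a complete minimal $G$-algebra with $\pi(B)$ uncountable, and
let $A$ be an invariant subalgebra with $|A|<\pi(B)$. Then every $c\in B$
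is split over $A$ by some $e\in B$.
\end{lemma}
\begin{proof}
First, below each $b>0$ there is an $x$ not of the form $a\wedge b$ with
$a\in\bar A$. Otherwise, choose $g_1,\dots,g_m$ with $\bigvee_jg_jb=1$.
By invariance, the nonzero elements $a\wedge g_jb$ with $a\in A$ would be
dense in $B$, and there are fewer than $\pi(B)$ of them.

Call a nonzero $a\in\bar A$ good if there is $e_a\leq a\wedge c$ with
\[
\pr(e_a)=\pr((a\wedge c)-e_a)=a.
\]
Given a nonzero $a_0\in\bar A$ below $\pr(c)$, let $b=a_0\wedge c$ and
choose $x\leq b$ as above. Then $a=\pr(x)\wedge\pr(b-x)$ is nonzero,
since otherwise $x=\pr(x)\wedge b$. Moreover $a\leq a_0$, and
$e_a=a\wedge x$ shows that $a$ is good. So $\pr(c)$ is the join of an
antichain $W$ of good elements. Let $e=\bigvee_{a\in W}e_a$. Then
$\pr(c\wedge e)=\pr(c-e)=\pr(c)$, so $e$ splits $c$ over $A$.
\end{proof}

Recall that a map of forcing posets is a \emph{dense embedding} if it
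preserves order and incompatibility and has dense range. We write $A^+$
for $A\setminus\{0\}$.

\begin{lemma}\label{step}
Let $A$ and $S$ be subalgebras of a complete algebra $B$, and let $D$ be
the subalgebra they generate. Suppose that $A$ and $D$ are regular in $B$,
that $|S|\leq\ka$, that $D$ collapses $\ka$, and that every member of $S$
is split over $A$ by a member of $S$. Then there are $d_t\in\bar D$, for
$t\in\tree$, such that $(a,t)\mapsto a\wedge d_t$ is a dense embedding of
$\bar A^+\times\tree$ into $\bar D^+$.
\end{lemma}
\begin{proof}
Let $H$ be generic on $\bar A$, and let $Q=D/H$ be the quotient algebra.
Thus $d/H\neq0$ if and only if $d$ meets every member of $A\cap H$, and
$\bar D$ is isomorphic over $\bar A$ to the two-step iteration of $\bar A$
and $Q$. In particular, $Q$ collapses $\ka$ over $V[H]$.

If $a_0\in A$ meets $d\in D$, choose $a\in A$ and $s\in S$ with
$0<a\wedge s\leq a_0\wedge d$. Then $\pr(a\wedge s)$ lies below $a_0$ and
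forces $0<s/H\leq d/H$. Hence the nonzero elements $s/H$ are dense in $Q$.
None of them is an atom, by the splitting hypothesis. By
Theorem~\ref{mcaloon} in $V[H]$, the completion of $Q$ is isomorphic to
that of $\tree$. As $\tree$ belongs to the ground model, the iteration is
equivalent over $\bar A$ to the product $\bar A^+\times\tree$.
\end{proof}

\begin{theorem}\label{absorb}
Let $\ka$ be infinite, let $|G|\leq\ka$, and let $B$ be a complete minimal
$G$-algebra that collapses $\ka$. If $\pi(B)=\lm>\ka$, then
$B\cong\RO(\ka^\lm)$.
\end{theorem}
\begin{proof}
Fix a dense set $\{b_\alpha:\alpha<\lm\}$, a collapsing array, and a large
regular cardinal $\theta$. We build a continuous chain
$(A_\alpha)_{\alpha\leq\lm}$ of invariant subalgebras with $A_0=\{0,1\}$
and $|A_\alpha|\leq|\alpha|+\ka$.

Given $A_\alpha$, choose $M_\alpha\prec H(\theta)$ of size $\ka$ such that
$G\cup\ka\subseteq M_\alpha$ and such that $B$, the action, the array,
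$A_\alpha$, and $b_\alpha$ belong to $M_\alpha$. Let
$S_\alpha=B\cap M_\alpha$. This is an invariant subalgebra containing the
array and $b_\alpha$. By Lemma~\ref{split} and elementarity, each of its
members is split over $A_\alpha$ by another. Let $A_{\alpha+1}$ be
generated by $A_\alpha\cup S_\alpha$.

By Lemma~\ref{regular}, every $A_\alpha$ is regular. So Lemma~\ref{step}
provides elements $d^\alpha_t\in\bar A_{\alpha+1}$. Let $P_\alpha$ be the
finite support product of $\alpha$ copies of $\tree$. We claim that
\[
p\longmapsto\bigwedge_{\beta\in\operatorname{dom}p}d^\beta_{p(\beta)}
\]
densely embeds $P_\alpha$ in $\bar A_\alpha^+$. This follows by induction
on $\alpha$. The successor step is Lemma~\ref{step}, and at a limit
$\alpha$ the set $\bigcup_{\beta<\alpha}A_\beta^+$ is dense in
$\bar A_\alpha$. Finally, $\bar A_\lm=B$, and the completion of $P_\lm$ is
$\RO((\ka^\om)^\lm)\cong\RO(\ka^\lm)$.
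\end{proof}

\section{Cocycles and skew products}

To apply Theorem~\ref{absorb}, we must enlarge a collapsing flow until its
algebra has density $2^\ka$. We do this with a skew product. The
construction of the cocycle adapts the idea behind the generic
hyperfiniteness theorem of Sullivan, Weiss, and Wright \cite{sww} for
countable groups. The additional difficulty is that $\ka$ requirements
must be met in $\om$ steps.

\begin{definition}
Let $Y$ be a $G$-flow and $\Lambda$ a group.
\begin{itemize}
\item A \emph{generic cocycle} into $\Lambda$ is a family of locally
constant maps $c_g\colon Y_g\to\Lambda$, for $g\in G$, such that each
$Y_g\subseteq Y$ is dense and open, and
$c_{gh}(y)=c_g(hy)c_h(y)$ whenever both sides are defined.
\item It is \emph{full} if, for every nonempty open $U\subseteq Y$ and
every $s\in\Lambda$, there are $g\in G$ and a nonempty open
$W\subseteq U\cap Y_g$ such that $gW\subseteq U$ and $c_g=s$ on $W$.
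\end{itemize}
\end{definition}

\begin{lemma}\label{separate}
Let $Y$ be a Hausdorff space without isolated points. For each
$\xi\in\Xi$, let $U_\xi\subseteq Y$ be nonempty and open, and let
$f_\xi,f'_\xi\colon U_\xi\to Y$ be open embeddings. For a subset $V$ of
$U_\xi$, write $V^*=f_\xi[V]\cup f'_\xi[V]$. Suppose that $N<\om$ and no
point lies in more than $N$ of the sets $U_\xi^*$. Then there are nonempty
open $W_\xi\subseteq U_\xi$ such that the sets $W_\xi^*$ are pairwise
disjoint.
\end{lemma}
\begin{proof}
For each $\xi$, choose pairwise disjoint nonempty open sets
$U_{\xi,i}\subseteq U_\xi$ for $i<\om$. No point lies in more than $2N$ of
the sets $U^*_{\xi,i}$. Hence every nonempty open $O$ has a nonempty open
subset meeting at most $2N$ of them: take a point of $O$ lying in as many
as possible, and intersect $O$ with those that contain this point.

Applying this twice, shrink each $U_{\xi,i}$ to a nonempty open
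$W_{\xi,i}$ such that $W^*_{\xi,i}$ meets at most $4N$ of the sets
$U^*_{\eta,j}$. Join $\xi$ to $\eta$ if some $W^*_{\xi,i}$ meets some
$W^*_{\eta,j}$. This graph has countable degrees, hence countable
components. Enumerate each component in order type at most $\om$, and
choose the sets $W_\xi\in\{W_{\xi,i}:i<\om\}$ in that order. Each earlier
choice excludes only finitely many $i$.
\end{proof}

\begin{lemma}\label{cocycle}
Let $\ka$ be infinite, let $|G|,|\Lambda|\leq\ka$, and let $Y$ be a
minimal $G$-flow such that $\RO(Y)$ is the completion of $\tree$. Then $Y$
carries a full generic cocycle into $\Lambda$.
\end{lemma}
\begin{proof}
Let $(O_t)_{t\in\tree}$ be the dense copy of $\tree$ in $\RO(Y)$. We
construct decreasing dense open sets $Y^n$, local homeomorphisms
$r_n\colon Y^n\to Y$ whose fibers have at most $2^n$ points, and locally
constant maps $\varphi_n\colon Y^n\to\Lambda$. We arrange that, for all
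$x,y\in Y^{n+1}$ with $r_n(x)=r_n(y)$,
\begin{equation}\label{coherent}
r_{n+1}(x)=r_{n+1}(y)\quad\text{and}\quad
\varphi_{n+1}(x)^{-1}\varphi_{n+1}(y)=\varphi_n(x)^{-1}\varphi_n(y).
\end{equation}
Say that $g\in G$ is \emph{captured} on a nonempty open set $W$ at stage
$n$ if $W\cup gW\subseteq Y^n$ and $r_n(gy)=r_n(y)$ for all $y\in W$.
Its \emph{value} at $y\in W$ is then $\varphi_n(gy)^{-1}\varphi_n(y)$.
There are two kinds of requirements, in which $U$ ranges over the sets $O_t$.
\begin{itemize}
\item[(I)] For $g\in G$: at some stage, $g$ is captured on a subset of $U$.
\item[(II)] For $s\in\Lambda$: at some stage, some $g$ is captured with
constant value $s$ on a set $W$ with $W\cup gW\subseteq U$.
\end{itemize}

Granting these, let $Y_g$ be the union of the sets on which $g$ is
captured, and let $c_g(y)$ be the value at $y$. By \eqref{coherent}, the
values at two stages agree on a dense subset of the open set where both
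are defined. Being locally constant, they agree on all of it. So $c_g$ is
well defined. The cocycle identity follows in the same way, by computing
all three terms at one stage on a dense set of nearby points. Requirements
(I) make $Y_g$ dense, and requirements (II) make the cocycle full.

We first divide the requirements into countably many classes. Index them
by $\xi<\ka$. Let $U$ be the open set of requirement $\xi$, and let
$h_\xi$ be its group element in case (I) and the identity in case (II).
Choose $t$ with $O_t\subseteq U$, and then $t'$ with
$O_{t'}\subseteq h_\xi O_{t^\frown\xi}$. Set
\[
V_\xi=h_\xi^{-1}O_{t'{}^\frown\xi}\subseteq O_{t^\frown\xi}\subseteq U.
\]
Classify the requirements by the lengths of $t$ and $t'$, and list the
classes as $\Xi_0,\Xi_1,\dots$. Within one class, the sets $V_\xi$ are
pairwise disjoint, and so are the sets $h_\xi V_\xi$.

Start with $Y^0=Y$, $r_0=\mathrm{id}$, and $\varphi_0=1$. Given stage $n$,
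we attend to all $\xi\in\Xi_n$ that are not yet satisfied. For each, we
find $g_\xi\in G$, $s_\xi\in\Lambda$, and a nonempty open
$U_\xi\subseteq V_\xi$ such that $g_\xi U_\xi\subseteq h_\xi V_\xi$ and
$r_n$ maps $U_\xi$ and $g_\xi U_\xi$ homeomorphically onto disjoint open
sets.

In case (I), let $g_\xi=h_\xi$ and $s_\xi=1$. The requirement is
unsatisfied, so some $y\in V_\xi\cap Y^n\cap g_\xi^{-1}Y^n$ has
$r_n(g_\xi y)\neq r_n(y)$. Let $U_\xi$ be a small neighborhood of $y$.

In case (II), let $s_\xi$ be the prescribed value. Choose disjoint
nonempty open sets $V,V'\subseteq V_\xi\cap Y^n$ such that $r_n$ is
injective on $V\cup V'$. By minimality, there is $g_\xi$ for which
$U_\xi=V\cap g_\xi^{-1}V'$ is nonempty.

No point lies in more than $2^{n+1}$ of the sets
$r_n[U_\xi\cup g_\xi U_\xi]$. Apply Lemma~\ref{separate} to the maps $r_n$
and $r_n\circ g_\xi$. We obtain nonempty open $W_\xi\subseteq U_\xi$ such
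that all of the sets $r_n[W_\xi]$ and $r_n[g_\xi W_\xi]$ are pairwise
disjoint. Let $P=\bigcup_\xi r_n[W_\xi]$. Define $\vartheta$ and $\psi$ on
$P$ by
\[
\vartheta(r_n(y))=r_n(g_\xi y),\qquad
\psi(r_n(y))=\varphi_n(g_\xi y)\,s_\xi\,\varphi_n(y)^{-1}
\qquad(y\in W_\xi).
\]
Then $\psi$ is locally constant, and $\vartheta$ is a homeomorphism onto
an open set disjoint from $\overline P$.

Let $Y^{n+1}=Y^n\setminus r_n^{-1}[\overline P\setminus P]$, which is dense
and open because $r_n$ is a local homeomorphism. For $y\in Y^{n+1}$ with
$r_n(y)\in P$, set
\[
r_{n+1}(y)=\vartheta(r_n(y)),\qquad
\varphi_{n+1}(y)=\psi(r_n(y))\,\varphi_n(y).
\]
At all other points of $Y^{n+1}$, keep the values of $r_n$ and $\varphi_n$.
The fibers of $r_{n+1}$ have at most $2^{n+1}$ points, and
\eqref{coherent} holds. Moreover, at stage $n+1$ each $g_\xi$ is captured
on $W_\xi$ with value $s_\xi$.
\end{proof}

\begin{definition}
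An action of a group $\Lambda$ by homeomorphisms on a nonempty space $Z$ is
\emph{contracting} if, for every nonempty open $V$ and every $\eps>0$,
there are $m\geq1$ and $s_1,\dots,s_m\in\Lambda$ such that each point of
$Z$ lies in $s_jV$ for at least $(1-\eps)m$ indices $j$.
\end{definition}

We do not require $Z$ to be compact.

\begin{lemma}\label{dense}
Suppose that a topological group $P$ has a jointly continuous contracting
action on $Z$. Then, for every set $I$, every dense subgroup $\Lambda$ of
$P^I$ has a contracting action on $Z^I$.
\end{lemma}
\begin{proof}
The coordinatewise action of $P^I$ is contracting. Indeed, for a basic
open set that restricts $r\geq1$ coordinates, choose a sequence for each
coordinate with error $\eps/r$, and take the product of these sequences.

Given a nonempty open $V\subseteq Z^I$, choose a nonempty open $V'$ and an
open neighborhood $N$ of the identity with $NV'\subseteq V$. Choose
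$p_1,\dots,p_m\in P^I$ for $V'$ and $\eps$, and choose
$s_j\in\Lambda\cap p_jN^{-1}$. Then $p_jV'\subseteq s_jV$.
\end{proof}

Suppose that $c$ is a generic cocycle on $Y$ into a group $\Lambda$ acting
on $Z$. Each map $(y,z)\mapsto(gy,c_g(y)z)$ is a homeomorphism between
dense open subsets of $Y\times Z$, so it induces an automorphism of
$\RO(Y\times Z)$. By the cocycle identity, these automorphisms make
$\Gl(Y\times Z)$ a $G$-flow.

\begin{lemma}\label{skew}
Let $Y$ be a zero-dimensional minimal $G$-flow, let $c$ be a full generic
cocycle into $\Lambda$, and let $\Lambda$ have a contracting action on $Z$.
Then $\Gl(Y\times Z)$ is minimal. If $Y$ is a boundary, then so is
$\Gl(Y\times Z)$.
\end{lemma}
\begin{proof}
For open $O\subseteq Y\times Z$, let $[O]$ be the clopen subset of
$\Gl(Y\times Z)$ given by $\operatorname{int}\overline O$. Every nonempty
open subset of $\Gl(Y\times Z)$ contains some $[U\times V]$ with $U$ and
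$V$ nonempty and open. Fix such $U$ and $V$, fix $0<\eps<1$, and choose
$s_1,\dots,s_m$ for $V$ and $\eps$.

Using fullness $m$ times, find a nonempty clopen $W\subseteq U$ and
$g_1,\dots,g_m\in G$ such that $g_jW\subseteq U$ and $c_{g_j}=s_j^{-1}$ on
$W$. Then $[W\times s_jV]\subseteq g_j^{-1}[U\times V]$.

Consider an atom below $[W\times Z]$ in the finite algebra generated by
$[W\times Z]$ and the sets $[W\times s_jV]$. As a regular open set, it
contains a point of $W\times Z$, and so it lies below at least
$(1-\eps)m$ of the sets $[W\times s_jV]$. Therefore
\begin{equation}\label{most}
\sum_{j=1}^m 1_{g_j^{-1}[U\times V]}\geq(1-\eps)\,m\,1_{[W\times Z]}.
\end{equation}
Finitely many translates of $W$ cover $Y$. Hence, by \eqref{most}, finitely
many translates of $[U\times V]$ cover $\Gl(Y\times Z)$, which is
therefore minimal.

Now let $Y$ be a boundary and let $\mu$ be a Radon probability measure on
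$\Gl(Y\times Z)$. Considering its image on $Y$, we find a translate $\mu'$
of $\mu$ with $\mu'([W\times Z])\geq1-\eps$. By \eqref{most}, some further
translate gives $[U\times V]$ measure at least $(1-\eps)^2$. As $U$, $V$,
and $\eps$ were arbitrary, the orbit closure of $\mu$ contains every point
mass.
\end{proof}

\begin{corollary}\label{boundary}
If $G$ has a contracting action on $Z$, then $\Gl(Z)$ is a $G$-boundary.
\end{corollary}
\begin{proof}
Let $Y$ be a point, let $\Lambda=G$, and let $c_g=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
The space $\Gl(\ka^{2^\ka})$ collapses $\ka$, which gives the forward
implications. For the converses, let $X$ be $M(G)$ in case (1) and
$\partial G$ in case (2). Let $B=\RO(X)$, which is the clopen algebra of
$X$. By Lemma~\ref{factor}, $X$ collapses $\ka$. Being infinite and
minimal, $X$ has no isolated points, so $B$ is atomless.

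Choose an atomless invariant subalgebra of $B$ that has size $\ka$ and
contains a collapsing array. Its Stone space $Y$ is an equivariant image
of $X$, so $Y$ is minimal, and it is a boundary in case (2). By
Theorem~\ref{mcaloon}, $\RO(Y)$ is the completion of $\tree$.

The action of $P=\mathrm{PSL}_2(\mathbb R)$ on the circle $C$ is
contracting, since any nonempty open set has $m$ translates with pairwise
disjoint complements. By the Hewitt--Marczewski--Pondiczery theorem,
$P^{2^\ka}$ has a dense subgroup $\Lambda$ of size at most $\ka$. By
Lemma~\ref{dense}, its action on $Z=C^{2^\ka}$ is contracting.

By Lemmas~\ref{cocycle} and~\ref{skew}, $\Gl(Y\times Z)$ is a minimal flow,
and it is a boundary in case (2). So $X$ maps equivariantly onto it, and
Lemma~\ref{factor} gives
\[
\pi(B)\geq\pi(\RO(Y\times Z))\geq\pi(\RO(Z))=2^\ka.
\]
On the other hand, $X$ has a dense orbit, so $|B|\leq2^\ka$.
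Theorem~\ref{absorb} now gives $B\cong\RO(\ka^{2^\ka})$.
\end{proof}

\section{Valuations and linear groups}\label{valuations}

As in Tits's proof of his alternative \cite{tits}, we obtain contraction
by changing the absolute value. Here we use a residue field of size $\ka$,
and we need the image of the group to be dense.

Throughout this section, we fix the following.
\begin{itemize}
\item $F$ is an algebraically closed field of uncountable cardinality $\ka$.
\item $\bS$ is a connected simple algebraic matrix group over $F$. Thus
$\bS$ is non-abelian and its proper closed normal subgroups are finite.
\item $\Gamma$ is a Zariski dense subgroup of $\bS(F)$ of cardinality $\ka$.
\item $k\subseteq F$ is a countable algebraically closed field over which
$\bS$ is defined.
\item $\Omega$ is the algebraic closure of $F(t)$, with a non-archimedean
absolute value that is trivial on $F$ and satisfies $|t|>1$.
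\item $P=\bS(\Omega)$, with the topology given by this absolute value.
\end{itemize}
Note that $|\Omega|=\ka$. Call a subfield of $F$ or $\Omega$ \emph{small}
if it is algebraically closed, contains $k$, and has size less than $\ka$.
Write $\dim(\gamma/E)$ for the transcendence degree over $E$ of the entries
of a matrix $\gamma$. A point $\gamma$ of $\bS$ is \emph{generic over $E$}
if $\dim(\gamma/E)=\dim\bS$.

The next proof is the usual dimension argument for products of
subvarieties of an algebraic group.

\begin{lemma}\label{generic}
For every small $E\subseteq F$, some element of $\Gamma$ is generic over $E$.
\end{lemma}
\begin{proof}
Let $d(E)=\max_{\gamma\in\Gamma}\dim(\gamma/E)$. This is positive because
$|\bS(E)|<\ka$, and it does not increase when $E$ grows. We are free to
enlarge $E$. So we may assume that $d(E')=d(E)=d$ for all small
$E'\supseteq E$. Since $\Gamma$ has a countable Zariski dense subset, we
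may also assume that $\Gamma\cap\bS(E)$ is Zariski dense.

Choose $\gamma\in\Gamma$ with $\dim(\gamma/E)=d$. Then choose
$\delta\in\Gamma$ of dimension $d$ over the algebraic closure of
$E(\gamma)$. Necessarily $\dim(\delta/E)=d$. Hence $(\gamma,\delta)$ is a
generic point over $E$ of a product $X\times Y$ of irreducible closed
$d$-dimensional subvarieties of $\bS$.

For $g\in\Gamma\cap\bS(E)$, the element $\gamma g\delta\in\Gamma$ is a
generic point over $E$ of the Zariski closure of $XgY$. This closure is
therefore irreducible of dimension at most $d$, so it equals $Xgy$ for
every $y\in Y$. Consequently, the closed subgroup $H=\{s:Xs=X\}$ contains
$gYY^{-1}g^{-1}$. By density, this holds for all $g\in\bS(F)$. So $H$
contains an infinite closed normal subgroup. Thus $H=\bS$ and $X=\bS$.
\end{proof}

\begin{lemma}\label{embed}
There is a homomorphism from $\Gamma$ onto a dense subgroup of $P$.
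\end{lemma}
\begin{proof}
We first show that every nonempty open $U\subseteq P$ contains a point
generic over any given small $E\subseteq\Omega$. The translates of the big
Bruhat cell by elements of $\bS(k)$ cover $\bS$. Each is $k$-isomorphic to
a Zariski open subset of affine space of dimension $\dim\bS$. In one of
these charts, $U$ contains a product of balls. Every ball of $\Omega$
contains a set of the form $x+t^{-n}F$, and so has size $\ka$. We may
therefore choose coordinates that are algebraically independent over $E$.

Let $(U_\alpha)_{\alpha<\ka}$ enumerate a base of nonempty open subsets of
$P$, and let $F=\{a_\alpha:\alpha<\ka\}$. We build a continuous chain of
small fields $E_\alpha\subseteq F$ with $E_0=k$ and
$|E_\alpha|\leq|\alpha|+\aleph_0$, together with an increasing chain of
$k$-embeddings $\sigma_\alpha\colon E_\alpha\to\Omega$.

At stage $\alpha$, use Lemma~\ref{generic} to choose
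$\gamma_\alpha\in\Gamma$ generic over $E_\alpha$. Choose
$\gamma'_\alpha\in U_\alpha$ generic over $\sigma_\alpha[E_\alpha]$. Since
$\bS$ is defined over $k$ and irreducible, $\sigma_\alpha$ extends to an
embedding of $E_\alpha(\gamma_\alpha)$ that sends $\gamma_\alpha$ to
$\gamma'_\alpha$. Extend it further to the algebraic closure
$E_{\alpha+1}$ of $E_\alpha(\gamma_\alpha,a_\alpha)$. This is possible
because $\Omega$ is algebraically closed of size $\ka$.

The union of the $\sigma_\alpha$ is a $k$-embedding of $F$ in $\Omega$.
Applied to matrix entries, it maps $\Gamma$ onto a subgroup of $P$ that
meets every $U_\alpha$.
\end{proof}

\begin{lemma}\label{flag}
The group $P$ has a jointly continuous contracting action on a space $Z$
such that $\RO(Z)$ is the completion of $\tree$.
\end{lemma}
\begin{proof}
Fix an irreducible rational representation of $\bS$ over $F$ of dimension
$D\geq2$. Choose a basis $e_1,\dots,e_D$ of weight vectors with $e_1$ of
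highest weight. That weight has multiplicity one. So, evaluating a regular
dominant cocharacter at $t$, we obtain $a\in P$ with $ae_i=t^{n_i}e_i$ and
$n_1>n_i$ for all $i>1$.

Give $\Omega^D$ the maximum norm, and give its projective space the usual
metric
\[
d([x],[y])=\frac{\max_{i<j}|x_iy_j-x_jy_i|}{\|x\|\,\|y\|}.
\]
Let $Z$ be the $P$-orbit of $[e_1]$. The action on $Z$ is jointly
continuous. Let $K=\{[x]\in Z:|x_1|=\|x\|\}$. Then $a^n$ tends to the
constant $[e_1]$ uniformly on $K$.

Let $f$ be the first coordinate functional. By irreducibility of the
representation, the functionals $f\circ g$ for $g\in\bS(F)$ span the dual
space. As $\bS$ is an irreducible variety, finitely many proper subspaces
cannot contain all of them. So, for each $m\geq D$, we can successively
choose $g_1,\dots,g_m\in\bS(F)$ such that any $D$ of the $f\circ g_j$ are
linearly independent.

Invertible matrices over $F$ preserve the norm. Hence, for each
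$x\neq0$ and any $D$ indices, one of these indices $j$ satisfies
$|f(g_jx)|=\|x\|=\|g_jx\|$. In other words, each $z\in Z$ satisfies
$g_jz\in K$ for all but at most $D-1$ indices $j$. Given a nonempty open
$V\subseteq Z$, translate it so that it contains $[e_1]$, and choose $n$
with $a^nK\subseteq V$. Each $z$ then lies in all but at most $D-1$ of the
sets $g_j^{-1}a^{-n}V$. Since $m$ is arbitrary, the action is contracting.

The $\bS(F)$-orbit of $[e_1]$ has positive dimension, and so has size
$\ka$. Its points are at mutual distance $1$. So $Z$ contains $\ka$
pairwise disjoint nonempty open sets. The same is true of each nonempty
open subset of $Z$, since finitely many of its translates cover $Z$.

As $|Z|=\ka$, we can now choose nonempty open sets $O_u$ for $u\in\tree$
as follows. Let $O_\varnothing=Z$. Let the sets $O_{u^\frown\xi}$, for
$\xi<\ka$, be pairwise disjoint subsets of $O_u$ with union dense in $O_u$
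and with diameters at most $2^{-|u|}$. Each level has dense union, so
every nonempty open set contains some $O_u$. Thus $\RO(Z)$ is the
completion of $\tree$.
\end{proof}

\section{Proof of the main theorem}

We use one more standard fact. If $N$ is normal in $N'$, then the action
of $N$ on $\partial N$ extends to an action of $N'$, which makes
$\partial N$ an $N'$-boundary; see \cite{glasner} or
\cite[Lemma 5.2]{bkko}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L$ be the given linear quotient of a subnormal subgroup of $G$. We
may assume that $L\leq\mathrm{GL}_n(F)$, where $F$ is algebraically closed
of cardinality $\ka$. Let $\bL$ be the Zariski closure of $L$, with
identity component $\bL^\circ$. Then $L_0=L\cap\bL^\circ$ is normal of
finite index in $L$ and Zariski dense in $\bL^\circ$.

Dividing by the radical and passing to the adjoint group maps $\bL^\circ$
onto a finite product of connected simple groups. On $F$-points, the kernel
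is solvable and normal in $\bL$, so it meets $L$ trivially. Hence the image
$\Gamma$ of $L_0$ in one of the simple factors $\bS$ has cardinality $\ka$.
It is also Zariski dense. We thus have a series
\[
G_0\trianglelefteq G_1\trianglelefteq\dots\trianglelefteq G_r=G
\]
and a homomorphism from $G_0$ onto a group $\Gamma$ as in
Section~\ref{valuations}.

By Lemmas~\ref{embed}, \ref{flag}, and~\ref{dense}, $G_0$ has a
contracting action on a space $Z$ such that $\RO(Z)$ collapses $\ka$. By
Corollary~\ref{boundary}, $\Gl(Z)$ is a $G_0$-boundary that collapses
$\ka$. If $G_i$ has a boundary that collapses $\ka$, then $\partial G_i$
collapses $\ka$ by Lemma~\ref{factor}, and $\partial G_i$ is a
$G_{i+1}$-boundary. By induction, $G$ has a boundary that collapses $\ka$.
Both parts of Theorem~\ref{char} now apply.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{examples}]
A free group of uncountable rank has no nontrivial solvable normal
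subgroup. It is also linear: send its generators to independent generic
points of $\mathrm{SL}_2$ in characteristic zero. So Theorem~\ref{main}
applies to every group of uncountable cardinality $\ka$ that has a free
normal subgroup of cardinality $\ka$.

In a free product $A*B$ of nontrivial groups, the kernel of the map to
$A\times B$ is freely generated by the commutators $[a,b]$ with $a\neq1$
and $b\neq1$. If $|A*B|=\ka$ is uncountable, this kernel has rank $\ka$.

An acylindrically hyperbolic group has an element whose normal closure is
free and whose centralizer is virtually cyclic, namely a suitable power of
a loxodromic element of an acylindrical action \cite{dgo}. If the group is
uncountable, the conjugacy class of this element has full cardinality.

Finally, a non-solvable connected Lie group has cardinality $\mathfrak c$
and maps onto a nontrivial connected semisimple Lie group with trivial
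center. The latter is linear, has cardinality $\mathfrak c$, and has no
nontrivial solvable normal subgroup.
\end{proof}

\begin{lemma}\label{cell}
If $R$ is an amenable subgroup of $G$, then every family of pairwise
disjoint nonempty open sets in a minimal $G$-flow has size at most
$[G:R]+\aleph_0$.
\end{lemma}
\begin{proof}
Let $\mu$ be an $R$-invariant Radon probability measure. It has at most
$[G:R]$ translates. By minimality, every nonempty open set has positive
measure for one of them. Each translate gives positive measure to only
countably many members of a disjoint family.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{linear}]
The subgroup $R$ is Zariski closed in $G$, so $G/R$ is linear. It has no
nontrivial solvable normal subgroup. Since amenable normal subgroups act
trivially on boundaries, $\partial G=\partial(G/R)$.

If $\lm$ is uncountable, then (1) follows from Theorem~\ref{main}. If $\lm$
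is countable and $G$ is not amenable, then $G/R$ has a boundary with no
invariant measure. This boundary is infinite, so (1) follows from
Theorem~\ref{char}.

For (2), if $\lm=\ka$, apply Theorem~\ref{main}. If $\lm<\ka$, then
Lemma~\ref{cell} shows that $M(G)$ does not contain $\ka$ pairwise disjoint
nonempty open sets, whereas $\Gl(\ka^{2^\ka})$ does.
\end{proof}

We close with an application of Theorem~\ref{char} of a different kind.
The symmetric group $\Sym(\nu)$ acts minimally on the algebra
$\mathcal P(\nu)/[\nu]^{<\nu}$. If $\nu$ is regular and uncountable and
$2^\nu=\nu^+$, then this algebra collapses $\nu^+$, by a theorem of Balcar
and Vop\v enka \cite{bv}. In that case
$M(\Sym(\nu))\cong\Gl(\ka^{2^\ka})$, where $\ka=2^\nu$. The argument fails
for $\nu=\om$, where the algebra is $\sigma$-closed.

\begin{question}
Suppose that a group $G$ of uncountable cardinality $\ka$ contains a free
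subgroup of rank $\ka$. Must $M(G)$ collapse $\ka$? In particular, does
$M(\Sym(\om))$ collapse $\mathfrak c$?
\end{question}

\end{document}
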